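\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\de}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[General potentials and the optimal window]{Conditioned Brownian motion:
general potentials and the optimal window for equivalence of path ensembles}
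\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brownian motion in $\R^d$ is conditioned on the event that the average of a
potential $Q\ge0$ over $[0,T]$ is at most $\theta$. For continuous $Q$ of at
least polynomial growth, Schmidt recently showed that on fixed time intervals
the conditioned process converges to a ground-state diffusion. We prove this for
every nonconstant, locally bounded Borel potential as soon as a ground state
with mean potential $\theta$ exists, and also for every $\theta$ strictly
between the essential infimum of $Q$ and its lower limit at infinity. No
spectral gap is needed. In particular, the result covers both sides of the
dynamical phase transition for the occupation time of a ball in $d\ge5$. If
there is a gap, as for every $Q$ tending to infinity, we show that approximation
in total variation on $[0,S]$ holds if and only if $S=o(T)$. We find the exact
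rate $S/(\sqrt{2\pi\e}\,T)$ for $1\ll S\ll T$, and the limiting distance when
$S$ is proportional to $T$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $W$ be the coordinate process on $C([0,\infty);\R^d)$, $d\ge1$, with
filtration $(\cF_t)$, and let $\PP_x$ be the law of standard Brownian motion
started at $x$. For a potential $Q\ge0$ write
\[
 A_T=\int_0^T Q(W_s)\,\de s .
\]
We ask what an initial piece $(W_t)_{t\le S}$ of the path looks like under the
microcanonical law $\PP_x(\,\cdot\mid A_T\le\theta T)$ when $T$ is large.

Aurzada, Lifshits and Schickentanz \cite{ALS} found an Ornstein--Uhlenbeck limit
for $Q(x)=x^2$ in $d=1$. They conjectured that in general the limit is the
ground-state diffusion of a Schr\"odinger operator \cite[Conjecture~12]{ALS}.
Schmidt \cite[Theorem~1.2]{Sch} proved this, in total variation for fixed $S$,
when $Q$ is continuous and $Q(x)\ge c|x|^p$ near infinity. He also obtained the
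sharp asymptotics of $\PP_x(A_T\le\theta T+z)$ for bounded $z$. This leaves two
questions: for which potentials does the conclusion hold, and how long can the
window $[0,S]$ be? Our only standing hypothesis is the following.

\begin{assumption}
The function $Q:\R^d\to[0,\infty)$ is Borel, locally bounded, and not almost
everywhere constant.
\end{assumption}

Put $q_*=\essinf Q$ and
$q_\infty=\lim_{R\to\infty}\essinf_{|x|>R}Q(x)\in[0,\infty]$. For $\beta\ge0$
let $H_\beta=-\frac12\Delta+\beta Q$ on $L^2(\R^d)$, and set
\begin{equation}\label{eq:rate}
 \lambda(\beta)=\inf\spec H_\beta,\qquad
 \Sigma(\beta)=\inf\spec_{\mathrm{ess}}H_\beta,\qquad
 I(\theta)=\sup_{\beta\ge0}\{\lambda(\beta)-\beta\theta\},
\end{equation}
with $\inf\emptyset=\infty$. If $\lambda(\beta)$ is an eigenvalue, isolated or
not, its positive normalized eigenfunction $\phi_\beta$ is the \emph{ground
state}. We then put $\theta_\beta=\int Q\phi_\beta^2$ and define $\PP^\beta_x$
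by
\[
 \frac{\de\PP_x^\beta}{\de\PP_x}\Big|_{\cF_t}=M_t
 =\e^{\lambda(\beta)t-\beta A_t}\,\frac{\phi_\beta(W_t)}{\phi_\beta(x)} .
\]
This is the law of the ground-state diffusion
$\de X_t=\de B_t+\nabla\log\phi_\beta(X_t)\,\de t$, $X_0=x$.

\begin{theorem}\label{thm:main}
Let $\theta>q_*$, and suppose that one of the following holds.
\begin{enumerate}
\item[(a)] For some $\beta>0$, the operator $H_\beta$ has a ground state and
 $\theta_\beta=\theta$.
\item[(b)] $\theta<q_\infty$ or, more generally, $\Sigma(b)-b\theta>I(\theta)$
 for some $b>0$.
\end{enumerate}
Then the supremum in \eqref{eq:rate} is attained at a unique $\beta$, which in
case \textup{(a)} is the given one. It is positive, and $H_\beta$ has a ground
state. Whenever $a_T/T\to\theta$,
\begin{equation}\label{eq:ratio}
 \lim_{T\to\infty}\frac{\PP_{x'}(A_{T-s}\le a_T-z)}{\PP_x(A_T\le a_T)}
 =\e^{\lambda(\beta)s-\beta z}\,\frac{\phi_\beta(x')}{\phi_\beta(x)}
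 \qquad(x,x'\in\R^d,\ s,z\in\R).
\end{equation}
For all $x$ and $S<\infty$, the law $\PP_x(\,\cdot\mid A_T\le a_T)$ converges to
$\PP_x^\beta$ in total variation on $\cF_S$. The same is true of
$\PP_x(\,\cdot\mid a_T-w<A_T\le a_T)$ for every $w>0$.
\end{theorem}

Condition (a) asks only that a ground-state diffusion with the right mean exist.
No continuity, growth, spectral gap or finite asymptotic variance is assumed.
Condition (b) also covers levels $\theta$ for which no such diffusion exists.

\begin{example}\label{ex:ball}
Let $Q=\one_{\{|x|>1\}}$, so that the path must spend at least a fraction
$1-\theta$ of its time in the unit ball. Theorem~\ref{thm:main} applies to all
$\theta\in(0,1)$ in every dimension.

Let $d\ge5$, let $j$ be the first positive zero of the Bessel function
$J_{d/2-2}$, and put $\beta_c=j^2/2$. Consider the function equal to
$|x|^{1-d/2}J_{d/2-1}(j|x|)/J_{d/2-1}(j)$ in the ball and to $|x|^{2-d}$
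outside. It is positive, $C^1$ and square integrable, and it is an eigenfunction
of $H_{\beta_c}$ with eigenvalue $\beta_c=\Sigma(\beta_c)$. So $H_{\beta_c}$ has
a ground state and no gap. The radial integrals of the square are $1/2$ inside
and $1/(d-4)$ outside, whence $\theta_{\beta_c}=2/(d-2)$. Since
$\lambda(b)\le\min\{b,\beta_c+(b-\beta_c)\theta_{\beta_c}\}$, the value
$\beta_c$ is a maximizer in \eqref{eq:rate} for all $\theta\in[2/(d-2),1]$. Thus
all levels $\theta\in[2/(d-2),1)$ give the same limit, whose drift outside the
ball is $-(d-2)x/|x|^2$.
\end{example}

\begin{remark}
At $\theta=1$ the conditioning in Example~\ref{ex:ball} is void. So the mere
existence of a ground state at some maximizer cannot replace (a) and (b). If
$Q(x)\to q_\infty<\infty$ as $|x|\to\infty$, then $A_T/T\to q_\infty$ in
probability, and for $\theta>q_\infty$ the limit is Brownian motion. For
potentials with a finite or infinite limit at infinity, the limiting process is
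therefore identified for every $\theta>q_*$ other than $\theta=q_\infty$.
\end{remark}

We answer the second question in the presence of a spectral gap. For fixed $x$
and $0\le S\le T$ put
\[
 D(S,T)=\sup_{F\in\cF_S}\bigl|\PP_x(F\mid A_T\le\theta T)-\PP_x^\beta(F)\bigr|.
\]

\begin{theorem}\label{thm:window}
Let $\beta>0$ satisfy $\lambda(\beta)<\Sigma(\beta)$, and let
$\theta=\theta_\beta$. If $q_\infty=\infty$, every $\theta>q_*$ is of this form.
Then $\phi_\beta\in L^1$, $\sigma^2=-\lambda''(\beta)>0$, and
\begin{equation}\label{eq:sharp}
 \PP_x(A_T\le\theta T+z)
 =\frac{\|\phi_\beta\|_1\,\e^{-I(\theta)T+\beta z}}{\beta\sqrt{2\pi\sigma^2T}}
 \left[\phi_\beta(x)\,\e^{-z^2/(2\sigma^2T)}+O\Bigl(\frac{1+|z|}{T}\Bigr)\right]
\end{equation}
uniformly in $x\in\R^d$, $z\in\R$ and $T\ge2$. Moreover, for fixed $x$ and as
$T\to\infty$:
\begin{enumerate}
\item[(i)] $D(S,T)=O((1+S)/T)$, uniformly in $0\le S\le T$;
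\item[(ii)] if $S\to\infty$ and $S/T\to0$, then
 $D(S,T)\sim\dfrac1{\sqrt{2\pi\e}}\,\dfrac ST$;
\item[(iii)] if $S/T\to\alpha\in[0,1]$, then $D(S,T)$ tends to the total
 variation distance between $\mathcal N(0,1-\alpha)$ and $\mathcal N(0,1)$.
\end{enumerate}
In particular, $D(S,T)\to0$ if and only if $S=o(T)$.
\end{theorem}

Theorem~\ref{thm:window} contains \cite[Theorem~1.2]{Sch}, and it applies to
potentials that are discontinuous or grow arbitrarily slowly. Without a gap we
claim no rate of convergence.

\subsection{Proof overview}
Without a gap there is no isolated eigenvalue to perturb, and we do not know the
asymptotics of either probability in \eqref{eq:ratio}. We compare them directly.
The main step, Proposition~\ref{prop:delete}, shows that removing time $s$ and
an amount $s\theta_\beta$ of $A_T$ from a conditioned path gains at least the
expected factor. We remove the time by slightly shortening a few long blocks of
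the path. By analyticity in time, this hardly changes the transfer operator of a
block in $L^2$. Such an operator bound is not enough by itself, since the
normalized matrix element we study is only known to be $\e^{-o(T)}$. An entropy
estimate shows that on most blocks the operator bound does give a small
\emph{relative} error. Recurrence of $(W_t,A_t-\theta_\beta t)$ under
$\PP_x^\beta$ then yields all of \eqref{eq:ratio}.

For Theorem~\ref{thm:window} we use Fourier inversion, as in \cite{Sch}, with
two additions. The nonzero Fourier modes are damped uniformly up to infinite
frequency, and all errors are uniform in the starting point. We can therefore
integrate \eqref{eq:sharp} against the law of $(W_S,A_S)$ for large $S$.

\subsection{Related work}
The closest work is \cite{Sch}, which also treats other reversible processes and
discusses earlier tail asymptotics of Fatalov. Quadratic functionals of
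Ornstein--Uhlenbeck processes and of drifted Brownian motion are studied in
\cite{ALW,ADW}.

Budway, Sasada and Shkolnikov \cite{BSS} prove a dynamical phase transition for
the time that one-dimensional Brownian motion with drift spends in an interval.
Their results include sharp asymptotics with shifts $z=O(\sqrt T)$, limits on
fixed windows in the bulk, and a contiguity statement on $[0,\alpha T]$. Their
method needs an isolated eigenvalue, and they state that they do not expect it
to reach the transition in $d\ge5$ predicted in \cite{KKA}.
Example~\ref{ex:ball} gives the limit on initial windows in that case. We do not
describe the later escape of the path.

For independent variables, the threshold $o(T)$, the linear rate and the
Gaussian profile in Theorem~\ref{thm:window} are due to Diaconis and Freedman
\cite{DF}; see also \cite{DZ}. The spectral method behind \eqref{eq:sharp} goes
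back to Nagaev; see \cite{HH,KM}.

The proof of Theorem~\ref{thm:main} borrows several classical ideas. Spreading a
sublinear entropy over many blocks is Csisz\'ar's approach to Gibbs conditioning
\cite{Cs}; finite Markov chains are treated in \cite{CCC}. Kesten \cite{Ke}
proved ratio limits by local surgery on paths. The reduction of a strong ratio
limit to a single time shift, using recurrence, goes back to Orey \cite{Or}. We
also use the forward--backward factorization of Schr\"odinger bridges \cite{Le}
and Nummelin's splitting \cite{Nu}.

\subsection{Organization and nomenclature}
Sections~\ref{sec:delete} and \ref{sec:ratio} prove Theorem~\ref{thm:main}, and
Section~\ref{sec:gap} proves Theorem~\ref{thm:window}. The Appendix contains
standard facts and three routine lemmas.

For $\Re\zeta>0$, $H_\zeta$ is the operator of the form
$\fh_\zeta[f]=\frac12\|\nabla f\|_2^2+\zeta\int Q|f|^2$ on
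$\cD=H^1(\R^d)\cap L^2(Q\,\de x)$. The free heat kernel is $p_t$. The letter
$\nu$ denotes the uniform distribution on a ball, and also its density. We write
\[
 u(t,x,a)=\PP_x(A_t\le a),\qquad u_\nu(t,a)=\PP_\nu(A_t\le a),
\]
with $A_t=0$ for $t\le0$. These functions are nonincreasing in $t$ and
nondecreasing in $a$. Constants $c,C>0$ may change from line to line.

\section{Proof of the Main Results}

If $H_\beta$ has a ground state, using it as a trial function gives
\begin{equation}\label{eq:tangent}
 \lambda(b)\le\lambda(\beta)+(b-\beta)\theta_\beta,\qquad b\ge0 .
\end{equation}
Equality for some $b\ne\beta$ would make $\phi_\beta$ an eigenfunction of both
$H_b$ and $H_\beta$, and hence $Q$ constant. So under (a) the given $\beta$ is
the unique maximizer in \eqref{eq:rate}. Under (b), let $\beta$ be any
maximizer. By Lemmas~\ref{lem:lower} and \ref{lem:binding}, one exists, it is
positive, and $H_\beta$ has a ground state. In both cases we abbreviate
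\[
 \lambda=\lambda(\beta)=I(\theta)+\beta\theta,\quad \phi=\phi_\beta,\quad
 \mu=\phi^2\de x,\quad \kappa=\lambda-\beta\theta_\beta,\quad
 Y_t=A_t-\theta_\beta t .
\]
In Sections~\ref{sec:delete} and \ref{sec:ratio}, limits are taken along an
arbitrary \emph{admissible} sequence of pairs $(T,a)$, meaning that $T\to\infty$
and $a/T\to\theta$.

\subsection{Removing time from a conditioned path}\label{sec:delete}

\begin{proposition}\label{prop:delete}
For all $\nu$ and all $s,\delta>0$,
\[
 \liminf\frac{u_\nu(T-s,\,a-s\theta_\beta+2\delta)}{u_\nu(T,a)}
 \ge\e^{\kappa s-\beta\delta}.
\]
\end{proposition}

We work with the pair $Z_t=(W_t,y+A_t)$, started at $(x,y)\in\R^{d+1}$. In this
subsection, norms without a subscript refer to $L^2(\R^{d+1})$. For $t,\ell>0$
define
\[
 K_{t,\ell}F(x,y)=\E_x\Bigl[\e^{\lambda t-\beta A_t}
   F\bigl(W_t,\,y+\tfrac\ell tA_t\bigr)\Bigr],\qquad K_t=K_{t,t},
\]
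and let $K_0$ be the identity. The operators $K_t$ form a semigroup. The
operator $K_{t,\ell}$ runs the path for time $t$, but charges the average of $Q$
as if time $\ell$ had elapsed.

\begin{lemma}\label{lem:analytic}
We have $\|K_{t,\ell}\|\le1$ and $\|K_{t,\ell}-K_\ell\|\le|\log(t/\ell)|$.
\end{lemma}

\begin{proof}
Take the Fourier transform in $y$. At frequency $w$, the Feynman--Kac formula
shows that $K_{t,\ell}$ acts on $L^2(\R^d)$ as $\e^{-G(t)}$, where $G(t)$ is the
operator of the form
\[
 t(\fh_\beta-\lambda)[f]-iw\ell\int Q|f|^2,\qquad f\in\cD .
\]
For complex $t$ with $\Re t>0$, these forms are closed, sectorial and
holomorphic in $t$, and their real part $(\Re t)(\fh_\beta-\lambda)$ is
nonnegative. By (F1) in the Appendix, $\e^{-G(t)}$ is holomorphic in this
half-plane and has norm at most one. Cauchy's estimate gives
$\|\partial_t\e^{-G(t)}\|_{2\to2}\le1/t$ for $t>0$, uniformly in $w$. Integrate
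in $t$ and apply Plancherel's theorem.
\end{proof}

Fix $\nu$ and $\delta$, and put
\[
 f(x,y)=\nu(x)\,\delta^{-1}\e^{-\beta y}\one_{[-\delta,0]}(y),\qquad
 h(x,y)=\one_{\{|x|\le T^2\}}\,\e^{\beta(y-a)}\one_{\{y\le a\}} .
\]
By Lemma~\ref{lem:lower}, $u_\nu(T,a)\ge\e^{-I(\theta)T-o(T)}$, while
$\PP_\nu(|W_T|>T^2)$ is superexponentially small. Hence
\begin{equation}\label{eq:v}
\begin{split}
 v:=\langle f,K_Th\rangle
 &=\frac{\e^{\lambda T-\beta a}}\delta\int_{-\delta}^0
   \PP_\nu(y+A_T\le a,\ |W_T|\le T^2)\,\de y\\
 &\ge(1-o(1))\,\e^{\lambda T-\beta a}u_\nu(T,a)\ge\e^{-o(T)} .
\end{split}
\end{equation}
Since $\|h\|$ grows polynomially in $T$,
\[
 0\le L:=\log\bigl(\|f\|\,\|h\|/v\bigr)=o(T).
\]

Give $Z_0$ Lebesgue measure and weight the path by
$f(Z_0)\e^{\lambda T-\beta A_T}h(Z_T)/v$. This defines a probability measure
$\Pi$. Equivalently, $W_0\sim\nu$, $y$ is uniform on $[-\delta,0]$, and we
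condition on the event in \eqref{eq:v}. With $f_t=K_t^*f$ and $h_t=K_{T-t}h$,
the density of $Z_t$ under $\Pi$ is $\rho_t=f_th_t/v$. On $\{\rho_t>0\}$ put
$\psi_t=\frac12\log(f_t/h_t)$, so that there
\begin{equation}\label{eq:factor}
 f_t=\sqrt{v\rho_t}\,\e^{\psi_t},\qquad h_t=\sqrt{v\rho_t}\,\e^{-\psi_t}.
\end{equation}
On $\{\rho_t=0\}$ we set both $\e^{\psi_t}$ and $\e^{-\psi_t}$ equal to zero.
For a block $[t,t+\ell]\subset[0,T]$ define
\[
 \xi_t=\psi_t(Z_t)-\psi_{t+\ell}(Z_{t+\ell}),\qquad \cE_t=\E^\Pi[\xi_t],\qquad
 \bar A_t=\frac{A_{t+\ell}-A_t}\ell .
\]
The Markov property and \eqref{eq:factor} give, for every nonnegative functional
$F$ of the path on the block,
\begin{equation}\label{eq:block}
 \E^\Pi[\e^{-\xi_t}F]=\iint\sqrt{\rho_t(x,y)}\;
 \E_x\Bigl[\e^{\lambda\ell-\beta A_\ell}F\,
 \sqrt{\rho_{t+\ell}(W_\ell,y+A_\ell)}\Bigr]\de x\,\de y .
\end{equation}
Thus $\cE_t$ is the entropy of the block relative to the measure on the right.

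\begin{lemma}\label{lem:entropy}
For every $0<\ell<T$ the following hold.
\begin{enumerate}
\item[(i)] $0\le\cE_t\le L$ and $\int_0^{T-\ell}\cE_t\,\de t\le\ell L$.
\item[(ii)] $\E^\Pi[\xi_t^+]\le\cE_t+\sqrt{2\cE_t}$.
\item[(iii)] $\beta\ell\,\E^\Pi[(\bar A_t-\lambda/\beta)^+]\le\cE_t+\log2$.
\item[(iv)] For every ball $B$ and $\eps>0$,
\[
 \E^\Pi\bigl[\e^{-\xi_t};\,W_t\in B,\ |\bar A_t-\theta_\beta|>\eps\bigr]
 \le\sup_{x\in B}\PP_x^\beta(|Y_\ell|>\eps\ell)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:factor}, $\E^\Pi[\e^{2\psi_t(Z_t)}]\le\|f\|^2/v$ and
$\E^\Pi[\e^{-2\psi_t(Z_t)}]\le\|h\|^2/v$. So $\psi_t(Z_t)$ is integrable, and by
Jensen's inequality $t\mapsto\E^\Pi[\psi_t(Z_t)]$ takes values in an interval of
length $L$. Since $\|K_\ell\|\le1$, \eqref{eq:block} gives
$\E^\Pi[\e^{-\xi_t}]\le1$. The inequality $\e^{-r}\ge1-r+\frac12(r^-)^2$ now
yields $\cE_t\ge\frac12\E^\Pi[(\xi_t^-)^2]$, which proves (ii). As $\ell$ is
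arbitrary, it also shows that $\E^\Pi[\psi_t(Z_t)]$ is nonincreasing in $t$, and
(i) follows by telescoping.

For (iii), take $F=\exp((\beta\ell\bar A_t-\lambda\ell)^+)$. On the right of
\eqref{eq:block} we then have
$\e^{\lambda\ell-\beta A_\ell}F\le\e^{\lambda\ell-\beta A_\ell}+1$. The
unweighted process $Z$ preserves Lebesgue measure, so its semigroup is also an
$L^2$ contraction. Hence $\E^\Pi[\e^{-\xi_t}F]\le2$, and Jensen's inequality
gives (iii).

For (iv), write $\e^{\lambda\ell-\beta A_\ell}=\sqrt{M_\ell M_\ell'}$ with
$M_\ell'=\e^{\lambda\ell-\beta A_\ell}\phi(x)/\phi(W_\ell)$, and apply the
Cauchy--Schwarz inequality in \eqref{eq:block}. The integral containing
$\rho_tM_\ell$ and the indicator is at most
$\sup_{x\in B}\PP_x^\beta(|Y_\ell|>\eps\ell)$. The integral containing
$M_\ell'\rho_{t+\ell}$ equals one. To see this, integrate out $y$ and use that
$\e^{-\ell(H_\beta-\lambda)}$ has a symmetric kernel and fixes $\phi$.
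\end{proof}

The next lemma shortens several blocks at once.

\begin{lemma}\label{lem:surgery}
Let $[t_i,t_i+\ell]$, $1\le i\le m$, be disjoint blocks in $[0,T]$, listed in
increasing order. Let $\ell_i\in(0,\ell]$ satisfy $\sum_i(\ell-\ell_i)=s$, and
put
\[
 t_i'=t_i-\sum_{j<i}(\ell-\ell_j),\qquad
 \Gamma=\sum_i(\ell-\ell_i)(\bar A_{t_i}-\theta_\beta).
\]
Then, for all Borel sets $B_i\subset\R^d$,
\begin{multline}\label{eq:surgery}
 \frac{\e^{\lambda T-\beta a-\kappa s+\beta\delta}}v\,
 \PP_\nu\bigl(A_{T-s}\le a-s\theta_\beta+2\delta,\
   W_{t_i'}\in B_i\text{ for all }i\bigr)\\
 \ge\E^\Pi\Bigl[\bigl(1-|\Gamma|/\delta\bigr)^+
   \prod_i\one_{B_i}(W_{t_i})\,\e^{-2\xi_{t_i}^+}\Bigr]
   -\sum_i\log\frac\ell{\ell_i}.
\end{multline}
\end{lemma}

\begin{proof}
Run Brownian motion for time $T-s$. Define $Z'$ like $Z$, except that its second
coordinate grows at rate $(\ell/\ell_i)Q(W)$ during $[t_i',t_i'+\ell_i]$. Give
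$Z_0'$ Lebesgue measure and weight the path by
$f(Z_0')\e^{\lambda(T-s)-\beta A_{T-s}}h(Z'_{T-s})/v$. Call the resulting
measure $\Pi'$.

Let $(x_i,y_i)$ and $(x_i^*,y_i^*)$ denote the states at the two ends of the
$i$th block, for $Z$ under $\Pi$ and for $Z'$ under $\Pi'$. The integrand on the
right of \eqref{eq:surgery} is a function $\Phi\in[0,1]$ of these states,
through
\[
 \bar A_{t_i}=(y_i^*-y_i)/\ell,\qquad
 \xi_{t_i}=\psi_{t_i}(x_i,y_i)-\psi_{t_i+\ell}(x_i^*,y_i^*).
\]
We set $\Phi=0$ if one of the densities $\rho_{t_i},\rho_{t_i+\ell}$ vanishes at
the corresponding state.

The second coordinate of $Z'_{T-s}$ equals $y+A_{T-s}+s\theta_\beta+\Gamma$.
Where $\Phi$ and the weight are both nonzero, we have $|\Gamma|\le\delta$ and
$y\ge-\delta$, and therefore $A_{T-s}\le a-s\theta_\beta+2\delta$. There the
weight is at most
$\nu(x)\delta^{-1}\one_{[-\delta,0]}(y)\,
\e^{\lambda T-\beta a-\kappa s+\beta\delta}/v$. So the left side of
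\eqref{eq:surgery} is at least $\Pi'(\Phi)$.

It remains to compare $\Pi'(\Phi)$ with $\Pi(\Phi)$. We have
$\e^{-2r^+}=\e^{-r}\e^{-|r|}$, and both $\e^{-|r|}$ and $(1-|r|)^+$ are
characteristic functions of probability measures. Moreover, $\Gamma$ and the
$\xi_{t_i}$ are sums of functions of a single state. Hence $\Phi$ is an average,
with respect to a probability measure, of functions
\[
 \prod_i\chi_i(x_i,y_i)\,\chi_i^*(x_i^*,y_i^*)\,\e^{-\xi_{t_i}},
 \qquad|\chi_i|\le1,\quad|\chi_i^*|\le1 .
\]
By the Markov property and \eqref{eq:factor}, the $\Pi'$-integral of such a
function is
\begin{equation}\label{eq:product}
 \int\sqrt{\rho_{t_1}}\;(\chi_1K_{\ell_1,\ell}\chi_1^*)\,N_1\,
 (\chi_2K_{\ell_2,\ell}\chi_2^*)\cdots N_{m-1}\,
 (\chi_mK_{\ell_m,\ell}\chi_m^*)\sqrt{\rho_{t_m+\ell}},
\end{equation}
where $N_i=\e^{\psi_r}K_{t-r}\e^{-\psi_t}$ with $r=t_i+\ell$ and $t=t_{i+1}$.
Its $\Pi$-integral is the same expression with $K_\ell$ in place of each
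$K_{\ell_i,\ell}$. Each $N_i$ is a contraction, because for $F,G\ge0$
\[
 \langle F,N_iG\rangle
 =\E^\Pi\Bigl[\frac F{\sqrt{\rho_r}}(Z_r)\,\frac G{\sqrt{\rho_t}}(Z_t)\Bigr]
 \le\|F\|\,\|G\| .
\]
Thus \eqref{eq:product} is a matrix element of a product of contractions between
unit vectors. Replacing the factors one at a time and using
Lemma~\ref{lem:analytic}, we obtain
$|\Pi'(\Phi)-\Pi(\Phi)|\le\sum_i\log(\ell/\ell_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:delete}]
Let $R$ be the ratio in the statement, multiplied by
$\e^{-\kappa s+\beta\delta}$. We must show that $\liminf R\ge1$. By
\eqref{eq:v}, the left side of \eqref{eq:surgery} with all $B_i=\R^d$ is at most
$(1+o(1))R$.

Fix $m$, and choose $\ell\to\infty$ with $\ell(1+L)/T\to0$. Let $U_1,\dots,U_m$
be uniform on $[0,T-\ell]$, independent of each other and of the path, and let
$t_1\le\dots\le t_m$ be their ordered values. The blocks are disjoint with
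probability $1-o(1)$, and we average \eqref{eq:surgery} over their positions.
The last sum in \eqref{eq:surgery} is $O(s/\ell)=o(1)$. By
Lemma~\ref{lem:entropy}(i), the mean of $\cE_{U_i}$ tends to zero. By
Lemma~\ref{lem:entropy}(ii), dropping the factors $\e^{-2\xi_{t_i}^+}$ therefore
costs $o(1)$ on average.

\emph{Case} (a). Here $\theta_\beta=\theta$. Take $\ell_i=\ell-s/m$ and
$B_i=\R^d$. Then
\begin{equation}\label{eq:casea}
 \liminf R\ge1-\frac s\delta\,
 \limsup\E\Bigl|\frac1m\sum_i\bar A_{U_i}-\theta\Bigr|,
\end{equation}
where $\E$ averages over $\Pi$ and the $U_i$. Under $\Pi$ we have
$A_T\le a+\delta$. For $\eps>0$, restricting $h$ to $\{y\le a-\eps T\}$
multiplies its norm by $\e^{-\beta\eps T}$, so
$\Pi(A_T\le a-\eps T)\le\e^{L-\beta\eps T}\to0$. Thus $A_T/T\to\theta$ in $L^1$.

The average $J=(T-\ell)^{-1}\int_0^{T-\ell}\bar A_t\,\de t$ satisfies
\[
 A_{T-\ell}-A_\ell\le(T-\ell)J\le A_T .
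\]
By Lemma~\ref{lem:entropy}(i) and (iii), both $A_\ell$ and $A_T-A_{T-\ell}$ have
mean at most $(\lambda\ell+L+\log2)/\beta=o(T)$. So $J\to\theta$ in $L^1$. By
the same two bounds, truncating $\bar A_t$ at $\lambda/\beta$ changes $J$ and
$\frac1m\sum_i\bar A_{U_i}$ by $o(1)$ in $L^1$. Given the path, the truncated
$\bar A_{U_i}$ are independent, lie in $[0,\lambda/\beta]$, and have the
truncated version of $J$ as their mean. Hence the upper limit in
\eqref{eq:casea} is at most $\lambda/(\beta\sqrt m)$. Let $m\to\infty$.

\emph{Case} (b). Take $b,V,\eta$ and the ball $B$ from Lemma~\ref{lem:binding},
and put $c_0=\eta/(4V)$. Chebyshev's inequality and the Feynman--Kac formula for
$H_b+V\one_B$ give
\begin{multline*}
 \PP_\nu\Bigl(A_T\le a+\delta,\ |W_T|\le T^2,\
   \int_0^T\one_B(W_t)\,\de t\le2c_0T\Bigr)\\
 \le CT^d\,\e^{b(a+\delta)+\eta T/2}\,\e^{-(I(\theta)+b\theta+\eta)T}
 =\e^{-(I(\theta)+\eta/2)T+o(T)} .
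\end{multline*}
The event defining $\Pi$ has probability at least $\e^{-I(\theta)T-o(T)}$. So
with $\Pi$-probability $1-o(1)$, the path spends time at least $2c_0T$ in $B$.
Consequently some $W_{U_i}$ lies in $B$ with probability at least
$1-(1-c_0)^m-o(1)$.

We shorten the first block that starts in $B$. For $1\le k\le m$, apply
\eqref{eq:surgery} with $\ell_k=\ell-s$, with $\ell_i=\ell$ for $i\ne k$, and
with
\[
 B_1=\dots=B_{k-1}=B^c,\qquad B_k=B,\qquad B_i=\R^d\quad(i>k).
\]
Since $t_i'=t_i$ for $i\le k$, the $m$ events on the left are disjoint, and the
left sides sum to at most $(1+o(1))R$. On the right,
$\Gamma=s(\bar A_{t_k}-\theta_\beta)$. As $\e^{-2r^+}\le\e^{-r}$,
Lemmas~\ref{lem:entropy}(iv) and \ref{lem:lln} show that replacing
$(1-|\Gamma|/\delta)^+$ by $1$ costs $o(1)$, uniformly in the $t_i$. Summing
over $k$ and averaging gives $\liminf R\ge1-(1-c_0)^m$. Let $m\to\infty$.
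\end{proof}

\subsection{The ratio limit}\label{sec:ratio}
Put $\nu(\phi)=\int\phi\,\de\nu$ and $\tilde\nu=\phi\nu/\nu(\phi)$. A
\emph{randomized} stopping time may use auxiliary variables that are independent
of the path.

\begin{lemma}\label{lem:regen}
Let $x\in\R^d$, $y\in\R$ and $t_0,\delta,\eps>0$. There is a randomized stopping
time $\tau\ge t_0$ with $\PP_x^\beta(\tau<\infty)\ge1-\eps$ such that, on
$\{\tau<\infty\}$, we have $|Y_\tau-y|\le\delta$ and the conditional law of
$W_\tau$ given $\tau$ is $\tilde\nu$.
\end{lemma}

\begin{proof}
\emph{Step 1: a minorization.} Let $B$ be a closed ball and $2B$ its concentric
double. Choose $r>0$ with $r\sup_{2B}|Q-\theta_\beta|\le\delta$. On paths that
stay in $2B$ until time $r$, we have $|Y_r|\le\delta$ and $M_r$ is bounded
below. The Dirichlet heat kernel of $2B$ at time $r$ is bounded below on
$B\times B$. Hence, for $x',x''\in B$,
\begin{equation}\label{eq:minor}
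 \PP_{x'}^\beta\bigl(W_r\in\de x'',\ |Y_r|\le\delta,\ W_{[0,r]}\subset2B\bigr)
 \ge c\,\de x'' .
\end{equation}

\emph{Step 2: $Y$ can move arbitrarily far in both directions.} Suppose that,
for one choice of sign, $\sup_t(\pm Y_t)\le C$ holds $\PP_\mu^\beta$-almost
surely. Put $\gamma=\pm\beta/2$ and
$H'=H_{\beta-\gamma}-\lambda+\gamma\theta_\beta$. Then
$\langle\e^{-tH'}\phi,\phi\rangle=\E_\mu^\beta[\e^{\gamma Y_t}]$ is bounded in
$t$. So the spectral measure of $H'$ in the state $\phi$ is supported in
$[0,\infty)$. Its mean is zero, so $H'\phi=0$. This gives
$(Q-\theta_\beta)\phi=0$, a contradiction.

\emph{Step 3: recurrence.} We use Atkinson's theorem \cite{At}, see also
\cite[Section~8.1]{Aa}. It states that if $\vartheta$ is an ergodic automorphism
of a probability space and $g$ is integrable with mean zero, then
$(\omega,y)\mapsto(\vartheta\omega,y+g(\omega))$ is conservative. That is,
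almost every point of any measurable set returns to that set infinitely often.
Apply this to the unit shift of the two-sided stationary ground-state diffusion,
with $g=Y_1$ and the sets $\{|W_0|+|y|\le k\}$. It gives
\begin{equation}\label{eq:recurrent}
 \liminf_{n\to\infty}\,(|W_n|+|Y_n|)<\infty
\end{equation}
$\PP_\mu^\beta$-almost surely. The same holds under $\PP_x^\beta$, since the law
of $W_1$ is then absolutely continuous with respect to $\mu$.

Fix $k$. By Step 2 there are a ball $B\supset\{|x'|\le k\}$ and a time $t_1$
such that, for both signs,
\[
 \PP_\mu^\beta\Bigl(\sup_{t\le t_1}(\pm Y_t)>k+|y|+\delta,\
 W_{[0,t_1]}\subset B\Bigr)>0 .
\]
Combine this with \eqref{eq:minor} and the continuity of $Y$. From any state
with $|W|+|Y|\le k$, the pair $(W,Y)$ then hits $2B\times\{y\}$ within time
$r+t_1$ with probability at least some $c_k>0$. By \eqref{eq:recurrent} and the
conditional Borel--Cantelli lemma, there is almost surely a (random) ball $B$
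for which $\{t:W_t\in B,\ Y_t=y\}$ is unbounded. Fix a deterministic closed ball
$B$, containing the support of $\nu$, for which this set is unbounded with
probability at least $1-\eps$.

\emph{Step 4: splitting.} Take $r$ from Step 1 for this ball, and let $g_{x'}$
be the density of $\PP_{x'}^\beta(W_r\in\cdot\,,|Y_r|\le\delta)$. By
\eqref{eq:minor}, $g_{x'}\ge c\tilde\nu$ for all $x'\in B$. Wait for the first
time $\varsigma\ge t_0$ at which $(W,Y)\in B\times\{y\}$. If
$|Y_{\varsigma+r}-y|\le\delta$, stop at time $\varsigma+r$ with probability
$c\tilde\nu(W_{\varsigma+r})/g_{W_\varsigma}(W_{\varsigma+r})$. If we have not
stopped, repeat the procedure from time $\varsigma+r$. Given the past at its
start, each attempt ends by stopping in $\de x''$ with probability
$c\tilde\nu(\de x'')$. The time $\tau$ at which we stop therefore has the
required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
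Fix $x\in\R^d$ and $s,z\in\R$. Take $\tau$ from Lemma~\ref{lem:regen} with
$t_0>|s|$ and $y=s\theta_\beta-z-3\delta$. The strong Markov property and a
change of measure give
\[
 u(T-s,x,a-z)\ge\phi(x)\,\E_x^\beta\Bigl[\e^{-\kappa\tau+\beta Y_\tau}\,
 \frac{u(T-s-\tau,W_\tau,a-z-A_\tau)}{\phi(W_\tau)};\ \tau\le T-s\Bigr].
\]
On $\{\tau<\infty\}$ we have $a-z-A_\tau\ge a-(s+\tau)\theta_\beta+2\delta$ and
$Y_\tau\ge s\theta_\beta-z-4\delta$. Given $\tau$, the point $W_\tau$ has law
$\tilde\nu$. So the right side is at least
\[
 \frac{\phi(x)}{\nu(\phi)}\,\e^{\beta(s\theta_\beta-z-4\delta)}\,
 \E_x^\beta\Bigl[\e^{-\kappa\tau}
 u_\nu\bigl(T-s-\tau,\,a-(s+\tau)\theta_\beta+2\delta\bigr);\ \tau\le T-s\Bigr].
\]
Divide by $u_\nu(T,a)$, and apply Fatou's lemma and
Proposition~\ref{prop:delete} with $s+\tau$ in place of $s$. Letting
$\delta,\eps\downarrow0$, we obtain
\begin{equation}\label{eq:liminf}
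 \liminf\frac{u(T-s,x,a-z)}{u_\nu(T,a)}
 \ge\e^{\lambda s-\beta z}\frac{\phi(x)}{\nu(\phi)} .
\end{equation}
Integrate this over the uniform distribution $\nu'$ on another ball, using
Fatou's lemma. The sequence $(T-s,a-z)$ is also admissible, so the roles of
numerator and denominator can be exchanged. Therefore
\begin{equation}\label{eq:averaged}
 \lim\frac{u_{\nu'}(T-s,a-z)}{u_\nu(T,a)}
 =\e^{\lambda s-\beta z}\frac{\nu'(\phi)}{\nu(\phi)} .
\end{equation}

We still need an upper bound for a single starting point $x$. Let $\nu_r$ be
uniform on the ball of radius $r\le1$ around $x$, and let $\nu=\nu_1$. We claim
that, for large $T$,
\begin{equation}\label{eq:domination}
 u_\nu(T-s,a)\le C\e^{Cs}u_\nu(T,a)\qquad\text{for all }s\ge0 .
\end{equation}
Since \eqref{eq:averaged} holds along every admissible sequence, we have
$u_\nu(t-1,a')\le\e^{\lambda+1}u_\nu(t,a')$ whenever $t$ is large enough and
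$a'/t$ is close enough to $\theta$. Iteration proves \eqref{eq:domination} for
$s\le\eps T$, with some fixed $\eps>0$. For $s>\eps T$, use $u_\nu\le1$ and
$u_\nu(T,a)\ge\e^{-(I(\theta)+1)T}$.

Let $\varsigma$ be the exit time from the unit ball of Brownian motion started
at its center. The exit time from the ball of radius $r'\le r$ around $x$ has
the law of $r'^2\varsigma$. By symmetry, the exit point is uniform on the sphere
and independent of the exit time. Apply the strong Markov property at this time,
use the monotonicity of $u$ in $t$ and $a$, and average over $r'\in(0,r)$ with
density proportional to $r'^{\,d-1}$. This gives
\[
 u(T,x,a)\le\E\bigl[u_{\nu_r}(T-r^2\varsigma,a)\bigr].
\]
We have $u_{\nu_r}\le r^{-d}u_\nu$, and $\E[\e^{Cr^2\varsigma}]<\infty$ for
small $r$. By \eqref{eq:averaged}, \eqref{eq:domination} and dominated
convergence,
\[
 \limsup\frac{u(T,x,a)}{u_\nu(T,a)}
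 \le\E[\e^{\lambda r^2\varsigma}]\,\frac{\nu_r(\phi)}{\nu(\phi)}
 \xrightarrow[r\downarrow0]{}\frac{\phi(x)}{\nu(\phi)} .
\]
Together with \eqref{eq:liminf} and \eqref{eq:averaged}, this proves
\eqref{eq:ratio}. The left side of \eqref{eq:ratio} does not involve $\beta$, so
the maximizer is unique in case (b) as well.

On $\cF_S$, the density of $\PP_x(\,\cdot\mid A_T\le a)$ with respect to $\PP_x$
is $u(T-S,W_S,a-A_S)/u(T,x,a)$. By \eqref{eq:ratio} it converges pointwise to
$M_S$, which has mean one. Scheff\'e's lemma gives convergence in total
variation. For the event $\{a-w<A_T\le a\}$, numerator and denominator both
acquire a factor $1-\e^{-\beta w}+o(1)$, and the same argument applies.
\end{proof}

\subsection{Sharp asymptotics and growing windows}\label{sec:gap}
Now assume that $\lambda=\lambda(\beta)<\Sigma(\beta)$, and let
$\theta=\theta_\beta$. Then $\e^{-\lambda}$ is a simple eigenvalue of
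$\e^{-H_\beta}$, and the rest of the spectrum lies in a smaller disc. We apply
analytic perturbation theory \cite[Chapter~VII]{Kato} to the norm-holomorphic
family $\e^{-H_\zeta}$. It gives a disc $U$ around $\beta$, a number $\gamma>0$,
a holomorphic extension $\lambda(\zeta)$ and holomorphic rank-one projections
$P_\zeta$ such that
\begin{equation}\label{eq:band}
 \|\e^{-tH_\zeta}-\e^{-t\lambda(\zeta)}P_\zeta\|_{2\to2}
 \le C\e^{-(\lambda+2\gamma)t},\qquad|\lambda(\zeta)-\lambda|\le\gamma
 \qquad(\zeta\in U,\ t\ge0).
\end{equation}
By \eqref{eq:tangent}, $\lambda'(\beta)=\theta$ and
$I(\theta)=\lambda-\beta\theta$.

To see that $\sigma^2>0$, choose a real $g\in C_c^\infty$ with
$\int(Q-\theta)\phi g=1$. For real $r\to0$ and fixed $\eta>0$,
\[
 (\fh_{\beta+r}-\lambda-r\theta)[\phi-\eta rg]
 =\bigl(\eta^2(\fh_\beta-\lambda)[g]-2\eta\bigr)r^2+O(|r|^3).
\]
The coefficient of $r^2$ is negative for small $\eta$, so $\lambda''(\beta)<0$.

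If $q_\infty=\infty$, then $\Sigma(b)=\infty$ for all $b>0$ by
Lemma~\ref{lem:binding}. For any $\theta>q_*$, a maximizer $\beta$ in
\eqref{eq:rate} is then positive, $H_\beta$ has a gap, and
$\theta=\lambda'(\beta)=\theta_\beta$, as claimed in Theorem~\ref{thm:window}.

The next lemma extends the bound on compact annuli in \cite[Lemma~2.1]{Sch} to
all high frequencies.

\begin{lemma}\label{lem:cramer}
For every $\eps>0$ there is $c>0$ such that
$\|\e^{-tH_{\beta+iw}}\|_{2\to2}\le\e^{\pi/2}\e^{-(\lambda+c)t}$ for all $t\ge0$
and all real $w$ with $|w|\ge\eps$.
\end{lemma}

\begin{proof}
Wei's form of the Gearhart--Pr\"uss theorem \cite{Wei} states that an
$m$-accretive operator $G$ on a Hilbert space satisfies
$\|\e^{-tG}\|\le\e^{\pi/2-t\Psi(G)}$, where
\[
 \Psi(G)=\inf\{\|(G-i\omega)f\|:\ \omega\in\R,\
 f\in\operatorname{dom}G,\ \|f\|=1\}.
\]
We apply it to $G=H_{\beta+iw}-\lambda$. If the lemma fails, there are
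$|w_n|\ge\eps$, $\omega_n\in\R$ and unit vectors $f_n$ with
$(H_{\beta+iw_n}-\lambda-i\omega_n)f_n\to0$. Pairing with $f_n$ and taking real
parts gives $(\fh_\beta-\lambda)[f_n]\to0$. By the spectral gap, $f_n\to\phi$ in
$L^2$ after a change of phases. For $g\in C_c^\infty$, the Cauchy--Schwarz
inequality gives $(\fh_\beta-\lambda)[f_n,g]\to0$, and hence
\[
 \int(w_nQ-\omega_n)f_n\bar g\longrightarrow0 .
\]
Divide by $|w_n|+|\omega_n|\ge\eps$ and pass to a subsequence. We obtain
$(wQ-\omega)\phi=0$ with $|w|+|\omega|=1$. This is impossible, since $\phi>0$
and $Q$ is not constant.
\end{proof}

\begin{lemma}\label{lem:pointwise}
For $\zeta\in U$, the projection $P_\zeta$ has a kernel that is holomorphic in
$\zeta$ and satisfies $|P_\zeta(x,x')|\le C\e^{-c|x-x'|}$, with
$P_\beta(x,x')=\phi(x)\phi(x')$. In particular $\phi\in L^1$. For bounded Borel
$F$, all $x\in\R^d$ and $t\ge2$,
\begin{align}
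 \bigl|\E_x[\e^{-\zeta A_t}F(W_t)]-\e^{-t\lambda(\zeta)}P_\zeta F(x)\bigr|
 &\le C\|F\|_\infty\,\e^{-(\lambda+\gamma)t},&&\zeta\in U,\label{eq:low}\\
 \bigl|\E_x[\e^{-(\beta+iw)A_t}]\bigr|
 &\le C_\eps\,\e^{-(\lambda+c_\eps)t},&&|w|\ge\eps.\label{eq:high}
\end{align}
\end{lemma}

\begin{proof}
Let $k_t^\zeta$ be the Feynman--Kac kernel, defined through the Brownian bridge.
Then $|k_t^\zeta|\le p_t$ and
\[
 k_t^\zeta(x,x')=\int k_1^\zeta(x,\cdot)\;\e^{-(t-2)H_\zeta}k_1^\zeta(\cdot,x').
\]
The two outer kernels are bounded in $L^2$, uniformly in $x,x',\zeta$. Define
$P_\zeta(x,x')$ by replacing the semigroup in this formula with
$\e^{2\lambda(\zeta)}P_\zeta$. Then \eqref{eq:band} gives
\begin{equation}\label{eq:kernel}
 |k_t^\zeta(x,x')-\e^{-t\lambda(\zeta)}P_\zeta(x,x')|
 \le C\e^{-(\lambda+2\gamma)t}.
\end{equation}
Hence $|P_\zeta(x,x')|\le\e^{(\lambda+\gamma)t}p_t(x,x')+C\e^{-\gamma t}$ for
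all $t\ge2$. The choice $t=2+\eta|x-x'|$ with small $\eta>0$ proves the
exponential decay.

Now integrate \eqref{eq:kernel} over $|x'-x|\le t^2$. Outside this ball, both
kernels have integrals that are superexponentially small in $t$. This proves
\eqref{eq:low}. The same argument, with Lemma~\ref{lem:cramer} in place of
\eqref{eq:band}, proves \eqref{eq:high}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
\emph{The tail estimate.} Fix $t\ge2$ and $x$, and put
$G(a)=\e^{\lambda t-\beta a}u(t,x,a)$. Let $\eta=\e^{-t}$ and
$G^\pm(a)=\eta^{-1}\int_0^\eta G(a\pm y)\,\de y$. Since $u$ is monotone in $a$,
\[
 \e^{-\beta\eta}G^-\le G\le\e^{\beta\eta}G^+ .
\]
With $m(r)=(\e^{ir}-1)/(ir)$, Fourier inversion gives
\[
 G^\pm(a)=\frac{\e^{\lambda t}}{2\pi}\int_\R
 \frac{\E_x[\e^{-(\beta+iw)A_t}]}{\beta+iw}\,m(\pm\eta w)\,\e^{iwa}\,\de w .
\]
Here $\int|m(\eta w)|\,|\beta+iw|^{-1}\de w=O(t)$. So by \eqref{eq:high}, the
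range $|w|\ge\eps$ contributes $O(\e^{-ct})$. Put
\[
 \Lambda(w)=\lambda(\beta+iw)-\lambda-iw\theta,\qquad
 g(w,x)=\frac{P_{\beta+iw}\one(x)}{\beta+iw}.
\]
Choose $\eps$ smaller than the radius of $U$ and such that
$|\Lambda(w)-\sigma^2w^2/2|\le\sigma^2w^2/4$ for $|w|\le\eps$. In this range
$m(\pm\eta w)=1+O(\eta)$, and \eqref{eq:low} yields
\begin{equation}\label{eq:inversion}
 G(\theta t+z)=\frac1{2\pi}\int_{-\eps}^\eps
 g(w,x)\,\e^{-t\Lambda(w)+iwz}\,\de w+O(\e^{-ct}),
\end{equation}
uniformly in $x$ and $z$.

We have $g(0,x)=\phi(x)\|\phi\|_1/\beta$. By Lemma~\ref{lem:pointwise} and
Cauchy's estimates, $g$ and its first two $w$-derivatives are bounded uniformly
in $x$. Taylor's formula gives, with bounded functions $g_1,g_2$,
\begin{multline*}
 g(w,x)\e^{-t\Lambda(w)}
 =\e^{-t\sigma^2w^2/2}\bigl(g(0,x)+g_1(x)w+g_2(x)tw^3\bigr)\\
 +O\bigl((w^2+tw^4+t^2w^6)\e^{-t\sigma^2w^2/4}\bigr).
\end{multline*}
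The remainder contributes $O(t^{-3/2})$ to \eqref{eq:inversion}. In the two odd
terms we may replace $\e^{iwz}$ by $\e^{iwz}-1$, so they contribute
$O(|z|t^{-3/2})$. The first term contributes
$g(0,x)(2\pi\sigma^2t)^{-1/2}\e^{-z^2/(2\sigma^2t)}+O(\e^{-ct})$. This proves
\eqref{eq:sharp}.

\emph{The total variation distance.} From now on, constants may depend on $x$.
For $r\in\R$ and bounded $F$, \eqref{eq:low} gives, as $S\to\infty$,
\[
 \E_x^\beta\Bigl[\e^{-rY_S/\sqrt S}\,\frac{F(W_S)}{\phi(W_S)}\Bigr]
 =\frac{\e^{\lambda S+r\theta\sqrt S}}{\phi(x)}\,
  \E_x\bigl[\e^{-(\beta+r/\sqrt S)A_S}F(W_S)\bigr]
 \longrightarrow\e^{\sigma^2r^2/2}\int\phi F .
\]
The choice $F=\phi$ shows that $N_S=Y_S/(\sigma\sqrt S)$ converges in law, with
all moments, to a standard Gaussian variable $N$. The choice $F=\one$ shows that
\begin{equation}\label{eq:moment}
 \E_x^\beta\Bigl[\frac{1+|Y_S|}{\phi(W_S)}\Bigr]\le C\sqrt S
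 \qquad\text{for }S\ge S_0,
\end{equation}
with some $S_0\ge1$.

Fix $\alpha_0<1$ and let $S_0\le S\le\alpha_0T$. On $\cF_S$, the density of the
conditioned law with respect to $\PP_x^\beta$ is, by \eqref{eq:sharp},
\begin{multline*}
 \frac{u(T-S,W_S,\theta(T-S)-Y_S)}{u(T,x,\theta T)\,M_S}\\
 =\bigl(1+O(T^{-1})\bigr)\sqrt{\frac T{T-S}}
 \left[\exp\Bigl(-\frac{Y_S^2}{2\sigma^2(T-S)}\Bigr)
 +O\Bigl(\frac{1+|Y_S|}{T\phi(W_S)}\Bigr)\right].
\end{multline*}
Let $r_\alpha(n)=(1-\alpha)^{-1/2}\exp(-\alpha n^2/(2(1-\alpha)))$ be the
density of $\mathcal N(0,1-\alpha)$ with respect to $\mathcal N(0,1)$. Using
\eqref{eq:moment}, we arrive at
\begin{equation}\label{eq:TV}
 D(S,T)=\tfrac12\,\E_x^\beta\bigl|r_{S/T}(N_S)-1\bigr|+O(\sqrt S/T).
\end{equation}
This proves (iii) for $0<\alpha<1$. The case $\alpha=1$ follows because $D(S,T)$
is nondecreasing in $S$ and the Gaussian distance tends to one as
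$\alpha\uparrow1$.

Finally, $r_\alpha(n)-1=\frac\alpha2(1-n^2)+O(\alpha^2(1+n^4))$ for
$\alpha\le\frac12$, and $\E|1-N^2|=4/\sqrt{2\pi\e}$. So \eqref{eq:TV} gives
(ii). After enlarging $S_0$, it also gives (i) for $S_0\le S\le T/2$. For
$S<S_0$ use monotonicity in $S$, and for $S>T/2$ use $D\le1$. The case
$\alpha=0$ of (iii) follows from (i).
\end{proof}

\appendix
\section{Schr\"odinger semigroups and the variational problem}

We use the following standard facts.

\textbf{(F1)} If closed sectorial forms on a common domain depend
holomorphically on a parameter, then the associated semigroups at a fixed
positive time are norm-holomorphic in that parameter. They are contractions when
the real part of the form is nonnegative. See \cite[Chapters VI, VII, IX]{Kato}
and \cite{VV}.

\textbf{(F2)} The space $C_c^\infty$ is a form core, and
$\e^{-tH_\zeta}F(x)=\E_x[\e^{-\zeta A_t}F(W_t)]$. For real $\zeta>0$ see
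\cite{Si}. The formula extends to $\Re\zeta>0$ because both sides are
holomorphic.

\textbf{(F3)} If $\lambda(\beta)$ is an eigenvalue, it is simple. The ground
state has a bounded, continuous, strictly positive version, for which $M_t$ is a
mean-one martingale under every $\PP_x$ \cite{Si}. The ground-state diffusion is
reversible with respect to $\mu=\phi_\beta^2\de x$. Its stationary version is
mixing, because $\e^{-t(H_\beta-\lambda(\beta))}$ converges strongly to the
projection onto $\phi_\beta$. The same statements hold in a ball with Dirichlet
boundary conditions.

\textbf{(F4)} $\Sigma(b)$ is the infimum of $\liminf_n\fh_b[f_n]$ over all
sequences in $\cD$ that are normalized and tend weakly to zero in $L^2$. This
follows from the spectral theorem.

\begin{lemma}\label{lem:lln}
If $H_\beta$ has a ground state, then
$\sup_{x\in B}\PP_x^\beta(|A_t-\theta_\beta t|>\eps t)\to0$ as $t\to\infty$, for
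every ball $B$ and every $\eps>0$.
\end{lemma}

\begin{proof}
Under $\PP_\mu^\beta$, the ergodic theorem gives $A_t/t\to\theta_\beta$. Under
$\PP_x^\beta$, the density of $W_1$ with respect to $\mu$ is at most
$\e^\lambda p_1(x,\cdot)/(\phi(x)\phi)$, which is bounded in $L^2(\mu)$
uniformly in $x\in B$. The Markov property and the Cauchy--Schwarz inequality
therefore control $A_t-A_1$. Finally,
$\PP_x^\beta(A_1>r)\le\e^{\lambda-\beta r}\|\phi\|_\infty/\phi(x)$.
\end{proof}

The last assertion of the next lemma is the Donsker--Varadhan lower bound. We
include a proof because $Q$ is only measurable.

\begin{lemma}\label{lem:lower}
Let $\theta>q_*$. The supremum defining $I(\theta)$ is attained. There are
normalized real $f_n\in\cD$ with $\int Qf_n^2\le\theta$ and
$\frac12\|\nabla f_n\|_2^2\to I(\theta)$. If $T\to\infty$ and $a/T\to\theta$,
then $u_\nu(T,a)\ge\e^{-I(\theta)T-o(T)}$.
\end{lemma}

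\begin{proof}
Fix $\theta'\in(q_*,\theta)$. Let $\lambda_R(b)$ be the principal Dirichlet
eigenvalue of $H_b$ in $\{|x|<R\}$. Then $\lambda_R\downarrow\lambda$ as
$R\to\infty$. All these functions are concave and upper semicontinuous on
$[0,\infty)$, hence continuous. A smooth bump concentrated at a Lebesgue point
where $Q<\theta'$ shows that $\lambda_R(b)-b\theta'\le C-cb$, uniformly for
large $R$. So the supremum defining $I(\theta)$ is attained, and Dini's theorem
gives
\[
 I_R:=\max_{b\ge0}\{\lambda_R(b)-b\theta'\}\longrightarrow I(\theta').
\]

Let $b$ attain $I_R$, let $f$ be the corresponding Dirichlet ground state, and
put $q=\int Qf^2=\lambda_R'(b)$. Maximality gives $q\le\theta'$ and
$bq=b\theta'$. Thus $\frac12\|\nabla f\|_2^2=\lambda_R(b)-bq=I_R$. If
$\tilde\E$ refers to the ground-state diffusion in the ball, then
\[
 u_\nu(T,a)\ge\frac{\e^{-\lambda_R(b)T}}{\|f\|_\infty}
 \int f(x)\,\tilde\E_x[\e^{bA_T};A_T\le a]\,\nu(\de x)\ge\e^{-I_RT-o(T)},
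\]
since $A_T/T\to q<\theta$ by the ergodic theorem. Let $R\to\infty$ and then
$\theta'\uparrow\theta$. The function $I$ is finite and convex on
$(q_*,\infty)$, hence continuous, and both remaining claims follow.
\end{proof}

\begin{lemma}\label{lem:binding}
We have $\Sigma(b)\ge bq_\infty$ for $b>0$. In particular, if
$q_*<\theta<q_\infty$, then $\Sigma(b)-b\theta>I(\theta)$ for large $b$.
Whenever this last inequality holds for some $\theta>q_*$ and $b>0$, there are a
ball $B$ and $V,\eta>0$ with
\begin{equation}\label{eq:binding}
 H_b+V\one_B\ge I(\theta)+b\theta+\eta .
\end{equation}
Moreover, every maximizer $\beta$ in \eqref{eq:rate} is then positive, and
$H_\beta$ has a ground state.
\end{lemma}

\begin{proof}
By Rellich's theorem, a weakly null sequence that is bounded in $H^1$ tends to
zero in $L^2_{\mathrm{loc}}$. So (F4) gives $\Sigma(b)\ge bq_\infty$.

Choose $\eta>0$ with $I(\theta)+b\theta+\eta<\Sigma(b)$. Suppose that
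\eqref{eq:binding} fails for $V=n$ and $B=\{|x|\le n\}$, for every $n$.
Normalized functions violating it then form a weakly null sequence on which
$\fh_b\le I(\theta)+b\theta+\eta$. This contradicts (F4).

Take $f_n$ from Lemma~\ref{lem:lower}. By \eqref{eq:binding},
$V\int_Bf_n^2\ge\eta-o(1)$. The sequence is bounded in $\cD$, so a subsequence
has a weak limit $f$, and $f\ne0$ by Rellich's theorem. For a maximizer $\beta$,
\[
 \fh_\beta[f_n]\le I(\theta)+\beta\theta+o(1)=\lambda(\beta)+o(1).
\]
The nonnegative form $\fh_\beta-\lambda(\beta)$ is weakly lower semicontinuous,
so it vanishes at $f$. For $\beta=0$ this would mean $\nabla f=0$, which is
impossible. Hence $\beta>0$, and $f$ is an eigenfunction with eigenvalue
$\lambda(\beta)$.
\end{proof}

\end{document}
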